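# Parts of Size Δ + t for Independent Transversals in K<sub>t,t</sub>-free Graphs: A Sharp Connectivity Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** An independent transversal of a vertex-partitioned graph is an independent set with one vertex in each part. Haxell proved that parts of size $2\Delta$ suffice in graphs of maximum degree $\Delta$. The extremal examples consist of copies of $K_{\Delta,\Delta}$, which raises the question of how far the bound drops when a fixed bipartite subgraph is forbidden.

We determine the sharp form of the underlying topological bound. The independence complex of an $n$-vertex $K_{t,t}$-free graph has connectivity parameter $\eta\ge n/(\Delta+t-1+o(1))$ as $\Delta\to\infty$, and the constant $t-1$ is optimal. It follows that, for large $\Delta$, parts of size $\Delta+t$ force an independent transversal, whereas parts of size $\Delta+t-2$ do not. In particular, forbidding a subgraph $H$ brings Haxell's bound down to $\Delta+O(1)$ exactly when $H$ is bipartite. The proof compares the number of vertices that an independent set leaves undominated with the off-diagonal terms of the simplicial Laplacian.

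## 1 Introduction

Let $G$ be a finite simple graph of maximum degree at most $\Delta$ whose vertices are partitioned into parts $V_1,\dots,V_m$. An *independent transversal* is an independent set containing one vertex of each part. We want to know how large the parts must be to guarantee one.

A standard tool for this problem is the independence complex $I(G)$, whose faces are the independent sets of $G$. Define
$$\eta(G)=\min\{j\ge 0 : \widetilde H_{j-1}(I(G);\mathbb R)\ne 0\},$$
with $\eta(G)=\infty$ if no such $j$ exists. By the topological Hall theorem, parts of size $k$ suffice whenever $\eta(G')\ge |V(G')|/k$ for all induced subgraphs $G'$ of $G$. This always holds with $k=2\Delta$ [15], and $K_{\Delta,\Delta}$ shows that no smaller $k$ works in general.

**Known results and our contribution.** Table 1 lists the main bounds.

*Table 1. Part sizes that guarantee an independent transversal.*

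| Reference | Part size | Assumption |
|---|---|---|
| Haxell [10] | $2\Delta$ | none; tight by Szabó and Tardos [16] |
| Aharoni, Holzman, Howard, Sprüssel [6] | $2\Delta-1$ | no $K_{\Delta,\Delta}$, and $\Delta\ge3$ |
| Loh and Sudakov [13] | $(1+o(1))\Delta$ | each vertex has $o(\Delta)$ neighbours in each part |
| Aharoni, Berger, Ziv [4] | $\Delta+1$ | chordal graphs |
| Aharoni, Alon, Berger [1] | $\Delta+2$ | line graphs of simple graphs |
| Aharoni, Berger, Joó [2] | $\Delta+k$ | line graphs of linear $k$-uniform hypergraphs |
| **This work** | $\boldsymbol{\Delta+t}$ | **no $K_{t,t}$ subgraph, $\Delta$ large** |

The earlier bounds of the form $\Delta+O(1)$ in the table all use strong structural properties. Aharoni, Berger and Joó [2] suggest that excluding small induced complete bipartite graphs should already improve Haxell's theorem. They also conjecture that parts of size $\Delta+2$ suffice in graphs without a $K_{3,3}$ minor.

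Excluding induced copies cannot give $\Delta+O(1)$, as we show in Section 2.1. Our main result is that excluding one complete bipartite *subgraph* does. We know of no earlier bound of this form that covers even the $K_{3,3}$-free graphs.

**Theorem 1.** *For every integer $t\ge2$ and every $\varepsilon>0$ there is $c>0$ with the following property. Let $\Delta\ge 1/c$, and let $G$ be an $n$-vertex graph of maximum degree at most $\Delta$ in which any $t$ distinct vertices have at most $c\Delta$ common neighbours. Then*
$$\eta(G)\ge \frac{n}{\Delta+t-1+\varepsilon}.$$

The constant $t-1$ is optimal. For $j$ disjoint copies of $K_{t-1,\Delta}$, the independence complex is homotopy equivalent to $S^{j-1}$, so $\eta=j=n/(\Delta+t-1)$.

For a graph $H$, let $k(\Delta,H)$ be the least $k$ such that parts of size at least $k$ force an independent transversal in every graph of maximum degree at most $\Delta$ with no subgraph isomorphic to $H$.

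**Theorem 2.**

*(i) Let $H$ be a connected bipartite graph whose smaller colour class has $t\ge2$ vertices. For all sufficiently large $\Delta$,*
$$\Delta+t-1\le k(\Delta,H)\le \Delta+t.$$

*(ii) If $H$ is bipartite, then $k(\Delta,H)\le\Delta+O_H(1)$. Otherwise $k(\Delta,H)=2\Delta$.*

Our proof leaves a gap of one in (i). For $t=3$ it gives $\Delta+3$, on a much larger class than that of the conjecture in [2], and it does not prove that conjecture.

**Our technique.** If $\eta(G)=j$, there is a harmonic function $f$ of norm one on the independent sets of size $j$. Its square is a probability distribution. Harmonicity says that $j$ plus the expected number of undominated vertices is cancelled exactly by a signed sum over *moves*. A move slides one vertex of an independent set along an edge.

We show that this sum is too small when $n/j$ is too large. A vertex is *heavy* if almost $\Delta$ of its neighbours are not dominated by the rest of the set, and *light* otherwise. Moves with a heavy end are bounded by a charging argument. For moves between two light vertices we also use the antisymmetry of $f$, applied in the link of a random subset of the independent set.

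This gives $\Delta+O(1)$. A second analysis isolates the few types of moves that contribute to the main term. These behave as they do in $K_{t-1,\Delta}$, and yield the constant $t-1$.

**Related work.** Aharoni, Berger and Meshulam [3] bounded $\eta$ using Laplacians. Lew [12] refined their bound through additive compound matrices, and our Lemma 5 uses the same principle, in the form known for fermionic density matrices [7]. The Laplacian of $I(G)$ is also the Hamiltonian studied by Fendley, Schoutens and de Boer [8]. Averaging over links goes back to Garland [9], and our charging argument is a form of the Schur test. The lower bounds use the method of Haxell and Wdowinski [11].

**Roadmap.** Section 2 contains the tools and derives Theorem 2 from Theorem 1. Section 3 proves Theorem 1 with an unspecified additive constant. Section 4 obtains the optimal constant.

## 2 Preliminaries

**Graph notation.** Let $G=(V,E)$ have adjacency matrix $A$. For $X\subseteq V$, the matrix $A_X$ is the adjacency matrix of $G[X]$, extended by zeros. We write $N(S)=\bigcup_{v\in S}N(v)$ and $N[S]=N(S)\cup S$. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

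For an independent set $\rho$, a vertex $x\in V$ and a vertex $b\in\rho$, put
$$U(\rho)=V\setminus N[\rho],\qquad p_\rho(x)=|N(x)\cap U(\rho)|,\qquad \ell_\rho(b)=\Delta-p_{\rho-b}(b).$$
The vertices of $N(b)\cap U(\rho-b)$ are the *private neighbours* of $b$, and $\ell_\rho(b)$ is the *loss* of $b$. Different vertices of $\rho$ have disjoint sets of private neighbours. Finally, let
$$F(\rho)=|U(\rho)|,\qquad D(\rho)=\Delta|\rho|-|N(\rho)|.$$

**The topological Hall theorem.** The following is Meshulam's homological version [14, 15] of a theorem of Aharoni and Haxell [5].

**Theorem 3.** *If $\eta\big(G[\bigcup_{i\in J}V_i]\big)\ge |J|$ for every $J\subseteq\{1,\dots,m\}$, then there is an independent transversal.*

**Alternating functions.** Fix a linear order on $V$, and regard sets as increasing tuples. For an alternating function $g:V^k\to\mathbb R$, let $\|g\|^2=\sum_{|S|=k}g(S)^2$. For $|S|=k-1$, define the vector $g_S\in\mathbb R^V$ by $g_S(u)=g(u,S)$.

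**Lemma 4.** *Suppose that $j\ge1$ and $\widetilde H_{j-1}(I(G);\mathbb R)\ne0$. There is an alternating function $f$ on $V^j$, supported on independent sets, with $\|f\|=1$ and*
$$j+\sum_{\sigma}F(\sigma)f(\sigma)^2+\sum_{\tau}f_\tau^{\top}Af_\tau=0.$$
*Here $\sigma$ and $\tau$ range over independent sets of sizes $j$ and $j-1$.*

*Proof.* Choose a cycle $f$ of norm one that is orthogonal to all boundaries. Then $\partial f=0$ and $\partial^*f=0$. Let $W$ be the sum of $f_\tau(u)f_\tau(v)$ over all $\tau$ and all ordered pairs of distinct non-adjacent vertices $u,v$. We have
$$\|\partial f\|^2=\sum_\tau\Big(\sum_u f_\tau(u)\Big)^2=j+\sum_\tau f_\tau^\top Af_\tau+W.$$
On an independent tuple $(u,v,\tau)$, the coboundary is $\partial^*f(u,v,\tau)=f_\tau(v)-f_\tau(u)+\cdots$. Each $\sigma$ lies in $F(\sigma)$ independent sets of size $j+1$. Expanding the squares therefore gives $\|\partial^*f\|^2=\sum_\sigma F(\sigma)f(\sigma)^2-W$. Add the two identities. ∎

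**Lemma 5.** *Let $g$ be alternating on $V^k$, where $k\ge1$. Suppose that $\mu>0$ and $\operatorname{tr}(A_X^4)\le\mu^4\Delta^3|X|$. Then*
$$\Big|\sum_{|S|=k-1}g_S^\top A_Xg_S\Big|\le\mu\sum_{|S|=k}g(S)^2\big(|X|+\Delta|S\cap X|\big).$$

*Proof.* The quadratic form $q(y)=\sum_{|S|=k-1}\langle y,g_S\rangle^2$ is the squared norm of the contraction of $g$ with $y$. For a basis vector $e_x$ it equals $\sum_{S\ni x}g(S)^2\le\|g\|^2$. Orthogonal changes of basis preserve norms on exterior powers, so $q(y)\le\|g\|^2$ for every unit vector $y$.

Let $(y_i)$ be an orthonormal basis of $\mathbb R^X$ of eigenvectors of $A_X$, with eigenvalues $\lambda_i$. The sum to be bounded is $\sum_i\lambda_iq(y_i)$. Moreover,
$$\sum_iq(y_i)=\sum_{x\in X}q(e_x)=\sum_{|S|=k}g(S)^2|S\cap X|.$$
Now use $|\lambda_i|\le\mu\Delta+\lambda_i^4/(\mu\Delta)^3$. ∎

### 2.1 From connectivity to transversals

The next lemma is an instance of the construction in [11].

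**Lemma 6.** *Suppose that $G_0$ has more than $jk$ vertices, and has a partition into $j+1$ parts of size at most $k$ with no independent transversal. Then some disjoint union of copies of $G_0$ has a partition into parts of size at least $k$ with no independent transversal.*

*Proof.* Call $\sum_i\max(0,k-|V_i|)$ the deficit of a partition. The deficit of $G_0$ is at most $k-1$.

Start with $G_0$. While some part $X$ has size less than $k$, add a new copy of $G_0$ and distribute the vertices of $X$ among its parts, filling deficient parts first. The part $X$ is discarded. This removes a deficit of $k-|X|$ and adds at most $k-1-|X|$, so the process ends.

No step creates an independent transversal. Such a transversal would have to use a vertex of $X$, because $G_0$ has none. That vertex and the representatives of the other old parts would form an independent transversal of the previous graph. ∎

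*Proof of Theorem 2 from Theorem 1.* Suppose that $H\subseteq K_{t,t'}$ with $t\ge2$. In an $H$-free graph, any $t$ vertices have fewer than $t'$ common neighbours. For large $\Delta$, Theorem 1 with $\varepsilon=1$ applies to every induced subgraph. Theorem 3 then gives $k(\Delta,H)\le\Delta+t$. Haxell's bound of $2\Delta$ covers the remaining values of $\Delta$ in (ii).

Lemma 6 with $G_0=K_{a,\Delta}$ and $j=1$ gives parts of size $\Delta+a-1$ with no independent transversal. Take $a=t-1$ for (i), and $a=\Delta$ when $H$ is not bipartite. ∎

**Remark.** It is not enough to forbid *induced* 4-cycles. The cycle $C_7$ on $0,\dots,6$, with parts $\{0,2\}$, $\{4,6\}$ and $\{1,3,5\}$, has no independent transversal (compare [6, 11]). Replace each vertex by a clique of size $a$. The resulting graph has no induced 4-cycle and has $\Delta=3a-1$. Lemma 6 with $j=2$ gives parts of size $\lceil7a/2\rceil-1\ge7\Delta/6$ with no independent transversal.

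### 2.2 Some observations

We now fix the setting for the proof of Theorem 1. Let $0<\delta\le1/6$, and put
$$\beta=\delta^{12},\qquad\gamma=\delta^{60},\qquad s=\lceil t/\gamma\rceil,\qquad c=\gamma/s^{t+1}.$$
Let $G$ satisfy the hypothesis of Theorem 1 with this $c$. In particular, $\Delta\ge s^3/\gamma$. **Constants in $O(\cdot)$ depend only on $t$.**

We may assume that $n\ge1$, that $j=\eta(G)\ge1$ is finite, and that $n\ge(\Delta+1)j$, since otherwise there is nothing to prove. The letters $\sigma$ and $\tau$ always denote independent sets of sizes $j$ and $j-1$. Fix $f$ as in Lemma 4. For a function $\varphi$ of $\sigma$, write $\mathbb E\varphi=\sum_\sigma\varphi(\sigma)f(\sigma)^2$, and set
$$\Phi=j+\mathbb EF.$$
When $\sigma$ is fixed, $F$ and $D$ stand for $F(\sigma)$ and $D(\sigma)$.

**Observation 7.** *For every $\sigma$,*
$$F-D=n-(\Delta+1)j\ge0,\qquad\sum_{b\in\sigma}\ell_\sigma(b)\le2F,\qquad\sum_{x\in N(\sigma)}\big(|N(x)\cap\sigma|-1\big)\le F.$$

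*Proof.* The first statement follows from $F=n-j-|N(\sigma)|$. Each vertex of $N(\sigma)$ that is not a private neighbour has at least two neighbours in $\sigma$. Hence $|N(\sigma)|\le\sum_b(\Delta-\ell_\sigma(b)/2)$, and the total loss is at most $2D\le2F$. The last sum equals $\sum_b\deg(b)-|N(\sigma)|\le D$. ∎

Two distinct vertices are *partners* if they have more than $\gamma\Delta$ common neighbours. Let $\Pi(w)$ consist of $w$ and its partners.

**Observation 8.** *The following hold for every vertex $w$.*

*(i) $|\Pi(w)|\le s$, and at most $\gamma\Delta$ vertices have $t$ or more neighbours in $\Pi(w)$.*

*(ii) $\sum_{z\in\Pi(w)}|N(z)\cap N(w)|\le t\Delta$.*

*(iii) $A^3(u,w)\le2\gamma\Delta^2$ for every vertex $u$.*

*(iv) If $w\in U(\rho)$ and $z\notin\Pi(w)$, then $p_{\rho+w}(z)\ge p_\rho(z)-2\gamma\Delta$.*

*Proof.* Let $\Pi$ be any set of at most $s$ vertices. At most $s^tc\Delta=\gamma\Delta/s$ vertices have $t$ or more neighbours in $\Pi$. Therefore
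$$\sum_{z\in\Pi}|N(z)\cap N(w)|=\sum_{x\in N(w)}|N(x)\cap\Pi|\le(t-1)\Delta+\gamma\Delta\le t\Delta.$$
A set of $s$ partners of $w$ would violate this inequality. So $|\Pi(w)|\le s$, and taking $\Pi=\Pi(w)$ proves (i) and (ii).

For (iii), we have $A^3(u,w)=\sum_{y\in N(u)}|N(y)\cap N(w)|\le\gamma\Delta^2+s\Delta$. For (iv), we have $|N(z)\cap N[w]|\le\gamma\Delta+1$. ∎

## 3 A bound of Δ + O(1)

A *move* is a pair $m=(\tau,\{u,v\})$, where $uv$ is an edge inside $U(\tau)$. Its *ends* are $u$ and $v$, and it is a move *at* each of $\tau+u$ and $\tau+v$. Its value is $\operatorname{val}(m)=2f_\tau(u)f_\tau(v)$. Lemma 4 now reads
$$\Phi=-\sum_m\operatorname{val}(m).\tag{1}$$
A move at $\sigma$ replaces a vertex of $\sigma$ by one of its private neighbours. It is determined by that neighbour, which we call its *destination*.

The *cost* of a family of moves is the sum of their absolute values. We bound costs by charging. Suppose that each move puts some charge $a>0$ on one of its two sets, and $1/a$ on the other. Since $2|xy|\le ax^2+y^2/a$, the cost is at most the expected total charge on $\sigma$.

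A vertex $u\in U(\tau)$ is *heavy for $\tau$* if $p_\tau(u)\ge(1-\delta)\Delta$, and *light for $\tau$* otherwise. By Observation 7,
$$\big|\{b\in\sigma: b\text{ is light for }\sigma-b\}\big|\le\frac{2F}{\delta\Delta}.\tag{2}$$

We divide the moves into three types.

- **Partner moves:** the ends are partners.
- **Heavy moves:** the ends are not partners, and at least one is heavy.
- **Light moves:** the ends are not partners, and both are light.

A partner move is a *twin move* if both ends are heavy and they have at least $(1-3\delta)\Delta$ common neighbours in $U(\tau)$. Since $1-3\delta\ge1/2$, Observation 8(ii) shows that for fixed $\tau$, each vertex is an end of at most $2t$ twin moves.

### 3.1 Heavy moves and partner moves

A *pointed move* $(\tau,w,u)$ is a move with a distinguished end $w$. For a family of pointed moves, let $\operatorname{out}(\sigma)$ be the number of its members with $\tau+w=\sigma$.

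**Lemma 9.** *Let $4\gamma\le\theta\le1$ and $\lambda,\zeta>0$. Consider a family of pointed moves $(\tau,w,u)$, all satisfying $p_{\tau+u}(w)\ge\theta\Delta$, with at most $\zeta\Delta$ members for each pair $(\tau,w)$. Its cost is at most*
$$\frac{\lambda}{\theta^2}\,\mathbb EF+\frac{t}{\lambda\Delta}\,\mathbb E\operatorname{out}+\frac{2\zeta(1-\theta+2\gamma)}{\lambda\theta}\,\mathbb EF.$$

*Proof.* Let $Z(\rho)=\{z\in V:p_\rho(z)\ge\theta\Delta\}$, and put
$$r(\tau,w)=\sum_{z\in Z(\tau)}|N(z)\cap N(w)\cap U(\tau)|.$$
For a member of the family, $w\in Z(\tau+u)\subseteq Z(\tau)$, so $r(\tau,w)>0$. Charge $\lambda\Delta^2/r(\tau,w)$ to $\tau+u$, and the reciprocal to $\tau+w$. Fix $\sigma$.

First consider the members with $\tau+u=\sigma$. Put $d(v)=|N(v)\cap Z(\sigma)|$. Then $r(\tau,w)\ge\sum_{v\in N(w)\cap U(\sigma)}d(v)$, and this sum has at least $\theta\Delta$ terms, all positive. By Cauchy–Schwarz,
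$$\frac{\Delta^2}{r(\tau,w)}\le\frac1{\theta^2}\sum_{v\in N(w)\cap U(\sigma)}\frac1{d(v)}.$$
The destinations $w$ are distinct elements of $Z(\sigma)$, so each $v\in U(\sigma)$ occurs for at most $d(v)$ of them. These charges total at most $\lambda F/\theta^2$.

Next consider the members with $\tau+w=\sigma$. The vertices $z\in\Pi(w)$ contribute at most $t\Delta$ to $r(\tau,w)$. By Observation 8(iv), all other $z\in Z(\tau)$ belong to
$$Z'=\{z:p_\sigma(z)\ge(\theta-2\gamma)\Delta\}.$$
Thus $r(\tau,w)\le t\Delta+r'(w)$, where $r'(w)=\sum_{z\in Z'}|N(z)\cap N(w)\cap U(\sigma-w)|$.

Counting edges into $U(\sigma)$ gives $|Z'|\le2F/\theta$. Each $z\in Z'$ has at most $(1-\theta+2\gamma)\Delta$ neighbours outside $U(\sigma)$. The sets of private neighbours are disjoint and lie outside $U(\sigma)$, so
$$\sum_{w\in\sigma}r'(w)\le2(1-\theta+2\gamma)\Delta F/\theta.$$
These charges total at most $\big(t\Delta\operatorname{out}(\sigma)+\zeta\Delta\sum_wr'(w)\big)/(\lambda\Delta^2)$, which gives the other two terms. ∎

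A *pointed heavy move* is a heavy move whose distinguished end is heavy.

**Corollary 10.** *Every family of pointed heavy moves has cost at most*
$$O(\sqrt\delta)\,\mathbb EF+\frac{t}{\sqrt\delta\,\Delta}\,\mathbb E\operatorname{out}.$$

*Proof.* By Observation 8(iv), Lemma 9 applies with $\theta=1-2\delta$, $\zeta=1$ and $\lambda=\sqrt\delta$. ∎

**Lemma 11.** *The partner moves that are not twin moves have cost $O(\delta)\Phi$.*

*Proof.* If such a move has a light end $u$, charge $\sqrt\Delta$ to $\tau+u$ and $1/\sqrt\Delta$ to the other set. By (2), the charge on $\sigma$ is at most
$$\frac{2sF}{\delta\sqrt\Delta}+\frac{sj}{\sqrt\Delta}=O(\delta)(F+j).$$
Otherwise both ends $w,u$ are heavy. As the move is not a twin move, $p_{\tau+u}(w)\ge2\delta\Delta-1\ge\delta\Delta$. Apply Lemma 9 with $\theta=\delta$, $\zeta=s/\Delta$ and $\lambda=\delta^3$, using $\operatorname{out}\le sj$. ∎

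### 3.2 Crowded vertices

To treat the light moves, we measure how much loss lies near each vertex. For an independent set $\rho$, define vectors $\omega_\rho,\kappa_\rho\in[0,1]^V$ by
$$\omega_\rho(y)=\frac1\Delta\max_{b\in\rho\cap N(y)}\ell_\rho(b),\qquad\kappa_\rho=\frac{A^2\omega_\rho}{\Delta^2}.$$
An empty maximum is $0$. The vertices of $X_\rho=\{x:\kappa_\rho(x)\ge\beta\}$ are *crowded*.

**Lemma 12.**

*(i) If $\rho\subseteq\rho'$, then $\kappa_\rho\le\kappa_{\rho'}$. If $v\in U(\tau)$, then $\kappa_{\tau+v}\le\kappa_\tau+4\gamma$.*

*(ii) For every $\sigma$, we have $|X_\sigma|\le2F/\beta$ and $|\sigma\cap X_\sigma|\le3F/(\beta\Delta)$.*

*(iii) Form $R\subseteq\tau$ by keeping each vertex independently with probability $1-\delta^2$. If $\kappa_\tau(x)>2\beta$, then $\Pr[x\notin X_R]\le4\delta^2$.*

*Proof.* (i) Losses do not decrease when vertices are added, which proves monotonicity. Let $\sigma=\tau+v$ and $a_b=\ell_\sigma(b)-\ell_\tau(b)$, where $\ell_\tau(v)=0$. Each neighbour of $v$ is a private neighbour of at most one vertex of $\tau$. Hence $\sum_{b\in\sigma}a_b\le2\Delta$. Since $\omega_\sigma-\omega_\tau\le\Delta^{-1}\sum_ba_bAe_b$, Observation 8(iii) gives $\kappa_\sigma-\kappa_\tau\le4\gamma$.

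(ii) Let $h=A\omega_\sigma/\Delta\in[0,1]^V$. By Observation 7,
$$\|\kappa_\sigma\|_1\le\|h\|_1\le\|\omega_\sigma\|_1\le\sum_b\ell_\sigma(b)\le2F.$$
This gives the first bound. The second follows from the same observation:
$$\Delta\sum_{u\in\sigma}\kappa_\sigma(u)=\sum_x|N(x)\cap\sigma|\,h(x)\le\|h\|_1+F\le3F.$$

(iii) Let $b$ attain the maximum defining $\omega_\tau(y)$. It is kept with probability $1-\delta^2$. Given this, each of its non-private neighbours stays non-private with probability at least $1-\delta^2$. So the mean of $\omega_R(y)$ is at least $(1-2\delta^2)\omega_\tau(y)$. Therefore $\kappa_\tau(x)-\kappa_R(x)$ is nonnegative and has mean at most $2\delta^2\kappa_\tau(x)$. If $x\notin X_R$, this difference exceeds $\kappa_\tau(x)/2$. Apply Markov's inequality. ∎

For a move $m=(\tau,\{u,v\})$, let $\pi(m)=\Pr[u,v\in X_R]$, with $R$ as in Lemma 12(iii). The next lemma is where we use cancellation between moves.

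**Lemma 13.** $\big|\sum_m\pi(m)\operatorname{val}(m)\big|\le10\delta\,\mathbb EF$.

*Proof.* The sum equals
$$\sum_{|R|\le j-1}(1-\delta^2)^{|R|}\,\delta^{2(j-1-|R|)}\sum_{\tau\supseteq R}f_\tau^\top A_{X_R}f_\tau,$$
where $R$ ranges over independent sets. Fix $R$, let $k=j-|R|$, and put $g(x_1,\dots,x_k)=f(x_1,\dots,x_k,R)$. The nonzero vectors $g_S$ are, up to sign, the nonzero vectors $f_\tau$ with $\tau\supseteq R$.

By Observation 8(iii), $A^4(x,x)\le2\gamma\Delta^3$ for every $x$. So Lemma 5 applies to $X_R$ with $\mu=2\delta^{15}$. Since $X_R\subseteq X_\sigma$ for $\sigma\supseteq R$, Lemma 12(ii) bounds the absolute value of the inner sum by
$$\frac{5\mu}{\beta}\sum_{\sigma\supseteq R}F(\sigma)f(\sigma)^2.$$
For fixed $\sigma$, the coefficients of the sets $R\subsetneq\sigma$ sum to at most $\delta^{-2}$. Finally, $5\mu/(\beta\delta^2)=10\delta$. ∎

### 3.3 Bounding the sum over all moves

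**Lemma 14.** $\big|\sum_{m\text{ light}}\operatorname{val}(m)\big|=O(\sqrt\delta)\Phi$.

*Proof.* Write
$$\sum_{m\text{ light}}\operatorname{val}(m)=\sum_m\pi(m)\operatorname{val}(m)-\sum_{m\text{ not light}}\pi(m)\operatorname{val}(m)+\sum_{m\text{ light}}(1-\pi(m))\operatorname{val}(m).$$
Lemma 13 bounds the first sum.

If $m$ is a move at $\sigma$ and $\pi(m)>0$, then its end in $\sigma$ lies in $X_\sigma$. By Lemma 12(ii), there are at most $3F/\beta$ such moves at $\sigma$, and at most $3sF/(\beta\Delta)$ of them are partner moves. Use Corollary 10 for the heavy moves and unit charges for the partner moves. This bounds the second sum by $O(\sqrt\delta)\mathbb EF$.

For the third sum, (2) shows that there are at most $2F/\delta$ light moves at $\sigma$. We split the light moves $(\tau,\{u,v\})$ into three cases.

- **Some end $u$ has $p_\tau(u)\le\delta^4\Delta$.** Charge $\delta^{-2}$ to $\tau+u$ and $\delta^2$ to $\tau+v$. By (2), the charge on $\sigma$ is at most
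$$\frac{2F}{\delta\Delta}\cdot\delta^4\Delta\cdot\delta^{-2}+\frac{2F}{\delta}\cdot\delta^2=4\delta F.$$

- **The first case fails, and some end $u$ has $\kappa_\tau(u)\le2\beta$.** Charge $\delta^{-2}$ to $\tau+v$ and $\delta^2$ to $\tau+u$. Fix $\sigma$, and let $Y$ be the set of destinations $u$ of these moves with $\tau+v=\sigma$.

  Each $u\in Y$ has $\omega_\sigma(u)>\delta$, because $v$ is light. It also has $p_\sigma(u)\ge\delta^4\Delta/2$ by Observation 8(iv), and $\kappa_\sigma(u)\le3\beta$ by Lemma 12(i). If $Y\ne\emptyset$, Cauchy–Schwarz gives
$$3\beta\Delta^2|Y|\ge\delta\sum_{u,y\in Y}A^2(u,y)\ge\delta\sum_{x\in U(\sigma)}|N(x)\cap Y|^2\ge\frac{\delta}{F}\Big(\frac{\delta^4\Delta|Y|}{2}\Big)^2.$$
  Hence $|Y|\le12\delta^3F$. The charge on $\sigma$ is at most $\delta^{-2}|Y|+2\delta F\le14\delta F$.

- **Neither case holds.** Both ends have $\kappa_\tau>2\beta$, so $1-\pi(m)\le8\delta^2$ by Lemma 12(iii). With unit charges, these moves contribute at most $8\delta^2\cdot2\,\mathbb EF/\delta=16\delta\,\mathbb EF$.

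The third sum is therefore at most $34\delta\,\mathbb EF$ in absolute value. ∎

**Proposition 15.** *There is $\delta_0=\delta_0(t)>0$ such that $\Phi=O(j)$ whenever $\delta\le\delta_0$. In particular, $n\le(\Delta+O(1))j$.*

*Proof.* The twin moves have cost at most $2tj$, by unit charges. For the family of all pointed heavy moves, $\operatorname{out}\le\Delta j$. Combining (1), Corollary 10 and Lemmas 11 and 14, we get
$$\Phi\le O(\sqrt\delta)\Phi+2tj+tj/\sqrt\delta.$$
Choose $\delta_0\le1/6$ so that the first term is at most $\Phi/2$ when $\delta=\delta_0$. This gives $\Phi=O(j)$ for $\delta=\delta_0$.

The hypothesis on $G$ for a smaller $\delta$ implies the hypothesis for $\delta_0$, and $\Phi$ does not depend on $\delta$. So the same bound holds for all $\delta\le\delta_0$. Finally, Observation 7 gives $n-\Delta j=\Phi-\mathbb ED\le\Phi$. ∎

## 4 Improving the analysis

Assume from now on that $\delta\le\delta_0$. By Proposition 15, an error of $O(\sqrt\delta)\Phi$ is only $O(\sqrt\delta)j$. It remains to estimate the heavy moves and the twin moves more precisely.

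Let $\tau^\circ=\{b\in\tau:\ell_\tau(b)\le\Delta/2\}$. A vertex $u\in U(\tau)$ is *regular for $\tau$* if the following hold.

- **(R1)** Fewer than $t$ neighbours of $u$ are heavy for $\tau$.
- **(R2)** No vertex of $\tau$ is a partner of $u$.
- **(R3)** At most $\delta\Delta$ neighbours of $u$ lie outside $N(\tau^\circ)$.

A pointed heavy move $(\tau,w,u)$ is *regular* if $u$ is regular for $\tau$, and *irregular* otherwise. Condition (R3) implies $p_\tau(u)\le\delta\Delta$, so a regular move has exactly one heavy end.

**Lemma 16.** *The irregular moves satisfy $\mathbb E\operatorname{out}=O(\delta\Delta)j$, and their cost is $O(\sqrt\delta)j$.*

*Proof.* Fix $\sigma$. We count the destinations $u$ of irregular moves $(\tau,w,u)$ with $\tau+w=\sigma$.

Suppose that (R1) fails. For each $w$, at most $\gamma\Delta$ vertices have $t$ or more neighbours in $\Pi(w)$. Every other such $u$ has a neighbour $z\notin\Pi(w)$ that is heavy for $\tau$, and then $p_\sigma(z)\ge(1-2\delta)\Delta$. At most $2F$ vertices $z$ satisfy this inequality. Each has at most $2\delta\Delta$ neighbours outside $U(\sigma)$, and $u\notin U(\sigma)$. So (R1) fails for at most $\gamma\Delta j+4\delta\Delta F$ destinations.

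Condition (R2) fails for at most $sj$ destinations.

Suppose that (R3) fails. Let $L$ be the union of $U(\sigma)$ and the neighbourhoods of all $b\in\sigma$ with $\ell_\sigma(b)>\Delta/2$. By Observation 7, $|L|\le5F$. Every neighbour of $u$ outside $N(\tau^\circ)$ lies in $L\cup N[w]$. Since $u\notin\Pi(w)$, at most $2\gamma\Delta$ of them lie in $N[w]$. Thus $u$ has at least $\delta\Delta/2$ neighbours in $L$, and there are at most $10F/\delta$ such vertices.

In total, $\operatorname{out}(\sigma)=O(\delta\Delta)(j+F)$. Apply Proposition 15 and Corollary 10. ∎

Let $S(\sigma)=\{u\in\sigma:u\text{ is regular for }\sigma-u\}$. Each of these vertices accounts for almost $\Delta$ in $D(\sigma)$.

**Lemma 17.** *For every $\sigma$, we have $\Delta|S(\sigma)|\le D+2\delta F$.*

*Proof.* Write $S=S(\sigma)$. By (R3), every vertex of $S$ has loss at least $(1-\delta)\Delta$ in $\sigma$.

Let $u\in S$ and $\tau=\sigma-u$. By (R2) and Observation 8(iv), every $b\in\tau^\circ$ has $\ell_\sigma(b)\le(1/2+2\gamma)\Delta<(1-\delta)\Delta$. Hence $\tau^\circ\subseteq\sigma\setminus S$. By (R3), at most $\delta\Delta$ neighbours of $u$ lie outside $N(\sigma\setminus S)$. It follows that
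$$|N(\sigma)|\le\Delta(j-|S|)+\delta\Delta|S|.$$
So $(1-\delta)\Delta|S|\le D$, and the claim follows from $D\le F$. ∎

We estimate the regular moves and the twin moves together, since their contributions partly cancel.

**Lemma 18.** *The values of the regular moves and the twin moves sum to at least*
$$-(t-1)j-\mathbb ED-O(\delta)j.$$

*Proof.* Fix $\tau$, and let $h$ be the restriction of $f_\tau$ to the vertices that are heavy for $\tau$. We use two $0/1$ matrices whose rows are indexed by these vertices.

- The columns of $B$ are indexed by the regular vertices, and $B_{wu}=1$ if $(\tau,w,u)$ is a regular move.
- The matrix $M$ is square, and $M_{ww'}=1$ if $(\tau,\{w,w'\})$ is a twin move.

Put $Q=BB^\top/\Delta$. The moves under consideration that belong to $\tau$ have total value
$$h^\top Mh+2\sum_{u\text{ regular}}(B^\top h)_uf_\tau(u)\ \ge\ h^\top(M-Q)h-\Delta\sum_{u\text{ regular}}f_\tau(u)^2.\tag{3}$$

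The entries of $Q$ lie in $[0,1]$. By (R1), each of its rows sums to at most $t-1$.

Let $i_\tau(w)$ be the number of irregular moves $(\tau,w,u)$. Suppose that $M_{ww'}=1$, so that $w$ and $w'$ have at least $(1-3\delta)\Delta$ common neighbours in $U(\tau)$. At most $2s\le\delta\Delta$ of them lie in $\Pi(w)\cup\Pi(w')$, and at most $i_\tau(w)$ of the others are not regular. Each remaining one has $B_{wu}=B_{w'u}=1$. Therefore
$$0\le1-Q_{ww'}\le4\delta+i_\tau(w)/\Delta.$$
Each row of $M$ has at most $2t$ ones, so
$$\sum_{w'}|M_{ww'}-Q_{ww'}|\le t-1+8t\delta+2t\,i_\tau(w)/\Delta.$$
As $M-Q$ is symmetric, this implies
$$h^\top(M-Q)h\ge-\sum_{w\text{ heavy}}f_\tau(w)^2\big(t-1+8t\delta+2t\,i_\tau(w)/\Delta\big).$$

Now sum (3) over $\tau$. We have $\sum_\tau\sum_wf_\tau(w)^2\le j$. Lemma 16 gives $\sum_\tau\sum_wf_\tau(w)^2\,i_\tau(w)=O(\delta\Delta)j$. By Lemma 17 and Proposition 15,
$$\Delta\sum_\tau\sum_{u\text{ regular}}f_\tau(u)^2=\Delta\,\mathbb E|S|\le\mathbb ED+O(\delta)j.$$
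These three bounds prove the lemma. ∎

*Proof of Theorem 1.* Every move is a twin move, another partner move, a light move, a regular move, or a heavy move all of whose pointed versions are irregular. By (1), Proposition 15 and Lemmas 11, 14, 16 and 18,
$$\Phi\le(t-1)j+\mathbb ED+O(\sqrt\delta)j.$$
Observation 7 gives $\Phi-\mathbb ED=n-\Delta j$. Hence
$$n\le\big(\Delta+t-1+O(\sqrt\delta)\big)j.$$
The implied constant depends only on $t$. Choose $\delta\le\delta_0$ so that the error term is at most $\varepsilon$, and take the corresponding $c$ from Section 2.2. Since $j=\eta(G)$, the theorem follows. ∎

**Open problems.** We expect the lower bound in Theorem 2(i) to be the true value for every $t$ and all large $\Delta$. This would follow if the term $\varepsilon$ could be removed from Theorem 1. Our value of $c$ is extremely small, and it would be useful to have bounds for moderate $\Delta$, or for $t$ growing with $\Delta$. Finally, for graphs with no induced 4-cycle, the bounds above place the leading constant of the threshold only between $7/6$ and $2$.

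**AI disclosure.** The proofs and the text of this article were produced by an AI system.

## References

1. Aharoni, R., Alon, N., Berger, E.: Eigenvalues of $K_{1,k}$-free graphs and the connectivity of their independence complexes. J. Graph Theory 83, 384–391 (2016)
2. Aharoni, R., Berger, E., Joó, A.: Global and local degree conditions for matchability. arXiv:2609.07161 (2026)
3. Aharoni, R., Berger, E., Meshulam, R.: Eigenvalues and homology of flag complexes and vector representations of graphs. Geom. Funct. Anal. 15, 555–566 (2005)
4. Aharoni, R., Berger, E., Ziv, R.: A tree version of König's theorem. Combinatorica 22, 335–343 (2002)
5. Aharoni, R., Haxell, P.: Hall's theorem for hypergraphs. J. Graph Theory 35, 83–88 (2000)
6. Aharoni, R., Holzman, R., Howard, D., Sprüssel, P.: Cooperative colorings and independent systems of representatives. Electron. J. Combin. 22(2) (2015)
7. Coleman, A.J.: Structure of fermion density matrices. Rev. Mod. Phys. 35, 668–686 (1963)
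8. Fendley, P., Schoutens, K., de Boer, J.: Lattice models with $\mathcal N=2$ supersymmetry. Phys. Rev. Lett. 90, 120402 (2003)
9. Garland, H.: $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. Ann. of Math. 97, 375–423 (1973)
10. Haxell, P.: A note on vertex list colouring. Combin. Probab. Comput. 10, 345–348 (2001)
11. Haxell, P., Wdowinski, R.: Constructing graphs with no independent transversals. arXiv:2309.12150 (2023)
12. Lew, A.: Laplacian eigenvalues of independence complexes via additive compound matrices. Discrete Analysis (2024)
13. Loh, P.-S., Sudakov, B.: Independent transversals in locally sparse graphs. J. Combin. Theory Ser. B 97, 904–918 (2007)
14. Meshulam, R.: The clique complex and hypergraph matching. Combinatorica 21, 89–94 (2001)
15. Meshulam, R.: Domination numbers and homology. J. Combin. Theory Ser. A 102, 321–330 (2003)
16. Szabó, T., Tardos, G.: Extremal problems for transversals in graphs with bounded degree. Combinatorica 26, 333–351 (2006)
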